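\documentclass[11pt,reqno,a4paper]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem*{prob*}{Problem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\la}{\lambda}
\newcommand{\bigoh}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{The adiabatic limit for bound states that reach the continuous spectrum}
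\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The adiabatic theorem describes a bound state of a slowly varying Schr\"odinger operator for as long as its eigenvalue stays below the continuous spectrum.
We determine what happens when the eigenvalue reaches the threshold, for exponentially decaying potentials that depend analytically on time.
Near a zero energy resonance, we reduce the evolution to a half line problem with a dynamic Robin condition, and hence to an ordinary differential equation of order $\frac12$, which we solve exactly.
If the eigenvalue disappears for an interval of time, then the survival probability tends to zero, even though the eigenvalue later returns.
If it only touches the threshold, then the survival probability tends to an explicit number that depends only on the order of contact, and equals $(3-\sqrt5)/2$ at the lowest order.
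These results cover every bound state in one dimension and the ground state in three.
We also prove complete loss at a transversal crossing through a simple zero energy eigenvalue, in every odd dimension $d\geq3$.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:Intro}

We consider the adiabatic limit $\epsilon\to0^+$ for Schr\"odinger equations whose potential changes so much that a bound state may cease to exist.
The problems have the form
\begin{subequations} \label{eqn:IVP}
\begin{align}
    \tag{\theparentequation.PDE} \label{eqn:IVP.PDE}
    \left[\ri\epsilon\partial_s+\Delta-V(x,s)\right]\psi(x,s) &= 0, & (x,s)&\in\RR^d\times(s_-,s_+), \\
    \tag{\theparentequation.IC} \label{eqn:IVP.IC}
    \psi(x,s_-) &= \phi(x,s_-), & x&\in\RR^d,
\end{align}
\end{subequations}
where $d$ is odd, $V$ is real, and, for some $\mu>0$,
\begin{equation} \label{eqn:V}
    s\mapsto\re^{2\mu\abs{x}}V(x,s) \mbox{ is real analytic from a neighbourhood of } [s_-,s_+] \mbox{ to } L^\infty(\RR^d).
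\end{equation}
To specify the initial datum, fix $n\geq1$ and write $H(s)=-\Delta+V(\cdot,s)$.
Let $E(s)$ be the $n$th lowest eigenvalue of $H(s)$ if there are at least $n$ negative eigenvalues, counted with multiplicity, and let $E(s)=0$ otherwise.
The function $E$ is continuous by the min-max principle.
We assume that $E(s_\pm)<0$, and that $E(s)$ is a simple eigenvalue whenever it is negative, with normalised eigenfunction $\phi(s)=\phi(\cdot,s)$.
Simplicity is automatic if $d=1$ or $n=1$.
The quantity of interest is the \emph{survival probability}
\[
    P_\epsilon=\abs{\langle\phi(s_+),\psi(s_+)\rangle}^2.
\]

Three examples show the possibilities.
In each, $n=1$, $s_\pm=\pm1$, and $W\geq0$ is any bounded, exponentially decaying function, scaled so that $-\Delta-gW$ has a negative eigenvalue exactly when $g>1$.

\begin{prob*}[A bound state that disappears and returns]
    Let $d=3$ and $V=-(\frac12+s^2)W$.
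    There is no bound state while $s^2\leq\frac12$.
    We shall find that $P_\epsilon\to0$.
\end{prob*}

\begin{prob*}[A bound state that touches the threshold]
    Let $d=3$ and $V=-(1+s^\nu)W$, with $\nu\geq2$ even.
    The bound state exists at every time except $s=0$.
    We shall find that $P_\epsilon\to(3-\sqrt5)/2$ if $\nu=2$, and that the limit is approximately $0.219$ if $\nu=4$, whatever the shape of $W$.
\end{prob*}

\begin{prob*}[A crossing without a resonance]
    Let $d=5$ and $V=-(\frac12+s^2)W$.
    Now the eigenfunction remains in $L^2$ on reaching the threshold.
    Again $P_\epsilon\to0$.
\end{prob*}

These are instances of our main result, theorem~\ref{thm:Main}.
If $d=1$, or if $d=3$ and $n=1$, it requires no further hypothesis and says the following.
If $E$ vanishes on an interval, then $P_\epsilon\to0$.
Otherwise $E$ has finitely many zeros $s_j$, of orders $2\nu_j$ with each $\nu_j$ even, and
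\begin{equation} \label{eqn:Anu}
    \lim_{\epsilon\to0}P_\epsilon=\prod_jA_{\nu_j}^2,
    \qquad\mbox{where}\qquad
    A_\nu=\prod_{m=1}^{\nu/2}\frac{\sin\big((2m-1)\pi/(2\nu+1)\big)}{\sin\big(2m\pi/(2\nu+1)\big)}.
\end{equation}
In the remaining odd dimensional cases, the same holds under a nondegeneracy condition at the threshold.

When $E$ has no zeros, $P_\epsilon\to1$ by the adiabatic theorem~\cite{Kat1950}.
The gap condition in that theorem can be removed~\cite{AE1999,Teu2001}, but one must still have a continuous family of eigenprojections.
In our problems no such family exists.

The expectation that a bound state is lost on entering the continuum is an old one.
It underlies the theory of electron detachment in slow collisions~\cite{Dem1964} and, for the Dirac equation, the prediction of spontaneous pair creation~\cite{Nen1987}.
Pickl and D\"urr~\cite{PD2008} proved the latter for a class of potentials with a square integrable state at the threshold.
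Cornean, Jensen, Kn\"orr and Nenciu~\cite{CJKN2018} posed the question of the survival probability when an eigenvalue dives into the continuous spectrum and later emerges.
They proved that it tends to zero in a two channel model of a quantum dot, leaving other classes of Hamiltonians for future work.
Smirnov and Fedotov~\cite{SF2016} described the disappearance of a bound state in an explicitly solvable rectangular well on the half line.
To our knowledge, the question has remained open for general short range Schr\"odinger operators, and in particular in the presence of a zero energy resonance, which cannot be avoided for a ground state in three dimensions.

Much has been predicted in the physics literature by replacing the potential with a zero range well.
Demkov~\cite{Dem1964} solved the model whose strength is linear in time, and~\cite{DO1988} surveys this and the quadratic model.
Sokolovski and Pons~\cite{SP2015} argued that the survival probability after touching the threshold has a limit independent of the shape of the potential, and evaluated it numerically.
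For quadratic contact they obtained the value of about $38\%$ analytically~\cite{SP2016}.
Thus the model solutions for $\nu=1,2$ are not new.
Our contribution is to prove that the models govern problem~\eqref{eqn:IVP}, including all that happens after the contact, and to solve them at every order.
We have not seen formula~\eqref{eqn:Anu} for $\nu>2$ elsewhere.

The method comes from the work of Smith and Toh~\cite{ST2022} on half line problems whose boundary conditions vary in time.
Using the global relation of the Fokas transform method, they reduce such a problem to a variable coefficient fractional ordinary differential equation for the boundary value, which they solve by a fractional Frobenius series.
Problem~\eqref{eqn:IVP} has no boundary.
However, a weakly bound state is much wider than the potential, so that the potential acts on it like a Robin condition at $\abs{x}=0$.
For static potentials this is well understood~\cite{AGHH1988,KS1980}.
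Here the Robin coefficient varies in time, and the reduction of~\cite{ST2022} applies.
We need to connect the solution at time $-\infty$ to that at time $+\infty$, so we use the Frobenius series after a Fourier transform in time, rather than before.

\subsection*{Layout of paper}

In \S\ref{sec:Reduction} we analyse the threshold and show how half line problems yield approximate solutions of equation~\eqref{eqn:IVP.PDE}.
In \S\ref{sec:Example} we derive the fractional differential equation and solve it for the first example.
The equations arising from the other two examples are treated in \S\ref{sec:Further}.
We assemble the general theorems in \S\ref{sec:General}, and discuss their limitations in \S\ref{sec:Conclusion}.
Appendix~\ref{sec:Background} collects some background results.

\section{Reduction to the half line} \label{sec:Reduction}

\subsection{Overview}

The argument has three stages.
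In stage~1, we continue the eigenvalue and its eigenfunction analytically through the threshold.
In the resonant case, this produces a Robin coefficient and a map that lifts functions from the half line to $\RR^d$.
In stage~2, we solve a fractional differential equation in time, and so obtain an explicit approximate solution near the contact.
In stage~3, we join it to the adiabatic solutions on either side, and check that the radiation never returns.

\begin{ntn}
    We write $r=\abs{x}$, $\langle r\rangle=1+r$, and $U(s,s')$ for the unitary propagator of equation~\eqref{eqn:IVP.PDE}.
    Unlabelled norms are those of $L^2(\RR^d)$ or $L^2(0,\infty)$.
    The letter $\theta$ denotes a real phase that is independent of the spatial variable and may change at each occurrence.
    For real $w<0$, we take $\arg w=-\pi$, so $\sqrt w=-\ri\sqrt{\abs{w}}$.
\end{ntn}

Approximate solutions are justified by Duhamel's formula.
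If $\Psi$ is continuous in $s$ with values in $L^2$, and $(\ri\epsilon\partial_s-H)\Psi\in L^1([a,b];L^2)$, then
\begin{equation} \label{eqn:Duhamel}
    \norm{U(b,a)\Psi(a)-\Psi(b)}\leq\frac1\epsilon\int_a^b\norm{(\ri\epsilon\partial_s-H(s))\Psi(s)}\D s.
\end{equation}

\subsection{Stage 1}

\begin{defn}
    A \emph{contact} is a zero $s_*$ of $E$ that is a limit of points at which $E<0$.
    A \emph{threshold solution} is a solution of $H(s_*)u=0$ that is bounded if $d=1$, and tends to $0$ at infinity if $d\geq3$.
    The contact is \emph{simple} if the threshold solutions are the multiples of one real function $u_*\neq0$.
    A simple contact is \emph{resonant} if $u_*\notin L^2$, and \emph{transversal} if $\int V_s(x,s_*)u_*^2\D x\neq0$.
\end{defn}

Until \S\ref{ssec:Global} we study one simple contact, translated to $s=0$.
Choose a small $\eta>0$ such that $H(0)$ has no eigenvalue in $[-\eta,0)$.
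The number of eigenvalues of $H(s)$ below $-\eta$ is constant for $s$ near $0$.
In both lemmas below we find that $H(s)$ has at most one eigenvalue in $[-\eta,0)$.
Since $0$ is a contact, the constant must be $n-1$.
Hence $E(s)$ is that eigenvalue when it exists, and is $0$ otherwise.

Suppose $d\geq3$, and let $X=\re^{-\mu r}L^\infty$ and $Y=\re^{\mu r}L^\infty$.
The resolvent $R_k=(-\Delta+k^2)^{-1}$ is convolution with $r^{2-d}\re^{-kr}$ times a polynomial in $kr$.
It therefore extends to an analytic family of compact operators $X\to Y$ for $\abs{k}<\mu/2$.
If $d=3$ the kernel is $\re^{-kr}/4\pi r$, and if $d\geq5$ its $k$ derivative vanishes at $k=0$.
Let $K(k,s)=V(\cdot,s)R_k$, which is compact on $X$.
For $k\geq0$, the map $f\mapsto R_kf$ is a bijection from $\ker(1+K(k,s))$ to the solutions of $(H(s)+k^2)u=0$ that vanish at infinity.
In particular, $u_*=R_0f_*$ with $f_*=-V(\cdot,0)u_*$.
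The contact is resonant exactly when $d=3$ and $\int f_*\neq0$.

The operator $1+K(0,0)$ has index zero and its range is annihilated by $u_*$, so its range is $\{f:\int u_*f=0\}$.
Choose a real $e\in X$ with $\int u_*e=1$ and a real bounded functional $\Lambda$ with $\Lambda f_*=1$.
Then the linear system
\begin{equation} \label{eqn:LS}
    (1+K(k,s))f=De,\qquad\Lambda f=1
\end{equation}
for $(f,D)\in X\times\mathbb C$ is invertible for $(k,s)$ near $(0,0)$.
Its solution is analytic, and is real for real $(k,s)$.
The kernel of $1+K(k,s)$ is nontrivial exactly when $D(k,s)=0$, and is then spanned by $f(k,s)$.
Differentiating~\eqref{eqn:LS} and pairing with $u_*$, we find that, at $(0,0)$,
\begin{equation} \label{eqn:Dderivs}
    D_s=\int V_su_*^2\D x,
    \qquad
    D_k=\begin{cases}\frac1{4\pi}\left(\int f_*\D x\right)^2&\mbox{if }d=3,\\0&\mbox{if }d\geq5.\end{cases}
\end{equation}

\begin{lem} \label{lem:Resonant}
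    Suppose that $0$ is a resonant contact, so $d\in\{1,3\}$.
    For $s$ near $0$, there is a real analytic function $k\not\equiv0$ with $k(0)=0$ and $E(s)=-\max\{k(s),0\}^2$.
    There are also solutions
    \[
        u(x,s)=r^{-(d-1)/2}\re^{-k(s)r}h(x,s)\in H^2_\loc(\RR^d)
    \]
    of $(H(s)+k(s)^2)u=0$, with $s\mapsto h(\cdot,s)\in L^\infty$ continuously differentiable and
    \begin{equation} \label{eqn:hBounds}
        \abs{h}+\abs{h_s}+\langle r\rangle^2\abs{h_r}\leq C,
        \qquad
        \abs{h(x,s)-c(x/r)}\leq C\left(\abs{s}+\langle r\rangle^{-1}\right).
    \end{equation}
    Here $c$ has norm $1$ in $L^2$ of the unit sphere, and is constant if $d=3$.
\end{lem}

\begin{proof}
    Let $d=3$, and normalise $\int f_*=\sqrt{4\pi}$.
    By equation~\eqref{eqn:Dderivs} and the implicit function theorem, the zeros of $D$ form an analytic curve $k=k(s)$.
    This gives the formula for $E$, and $k\not\equiv0$ because $0$ is a contact.
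    With $f=f(k(s),s)$ and $u=R_{k(s)}f$, we have
    \[
        h(x,s)=\frac1{4\pi}\int\frac r\rho\,\re^{k(r-\rho)}f(y)\D y,\qquad\rho=\abs{x-y}.
    \]
    Since $\abs{r-\rho}\leq\abs{y}$ and $f,f_s\in X$, both $h$ and $h_s$ are bounded, and $h_r$ is bounded for $r\leq1$.
    For $r\geq1$, the region $\abs{y}>r/2$ makes an exponentially small contribution to $h_r$.
    In the region $\abs{y}\leq r/2$, we have $\partial_r\rho=1+\bigoh(\abs{y}^2/r^2)$ and $\partial_r(r/\rho)=\bigoh(\abs{y}/r^2)$.
    Therefore $h_r=\bigoh(r^{-2})$.
    Finally, $h(x,0)\to c=(4\pi)^{-1/2}$ as $r\to\infty$, so the second bound in~\eqref{eqn:hBounds} follows from the first.

    Let $d=1$, and let $j_\pm(x,k,s)$ be the Jost solutions of $(H(s)+k^2)j=0$.
    By Volterra iteration, $\re^{\pm kx}j_\pm$ is analytic in $(k,s)$ near $(0,0)$ as a bounded function on $\pm x\geq0$.
    It tends to $1$, and its $x$ derivative tends to $0$, exponentially fast as $x\to\pm\infty$.
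    Small eigenvalues correspond to the zeros with $k>0$ of the Wronskian $D(k,s)=[j_+,j_-]$, where $[a,b]=ab'-a'b$.
    At $(0,0)$, $j_+=\gamma j_-$ for some real $\gamma\neq0$, and $\partial_kj_\pm$ solve the same equation as $j_\pm$.
    Evaluating Wronskians at $\pm\infty$,
    \[
        D_k=\gamma^{-1}[\partial_kj_+,j_+]+\gamma[j_-,\partial_kj_-]=\gamma^{-1}+\gamma\neq0.
    \]
    We obtain $k(s)$ as before.
    Along this curve $j_+$ is an analytic multiple of $j_-$, and a constant multiple of $j_+$ serves as $u$.
\end{proof}

\begin{lem} \label{lem:Nonresonant}
    Suppose that $0$ is a transversal contact that is not resonant, and put $\alpha=\int V_su_*^2\D x/\norm{u_*}^2$.
    For real $w$ near $0$, there are $\sigma(w)\in\mathbb C$, $f(w)\in X$ and $u(w)\in Y$ satisfying
    \[
        u(w)=R_{\sqrt w}f(w),\qquad f(w)=-V(\cdot,\sigma(w))u(w),\qquad\sigma(0)=0,\qquad u(0)=u_*,
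    \]
    with the following properties.
    \begin{enumerate}
        \item Each function is $C^1$, is smooth for $w\neq0$, and has second derivative $\bigoh(\abs{w}^{-1/2})$.
        \item For $w\geq0$, $\sigma(w)$ is real and $E(\sigma(w))=-w$.
        Moreover, $\sigma'(0)=-1/\alpha$, $u(w)\to u_*$ in $L^2$ as $w\to0^+$, and $E(s)=0$ for small $s$ with $\alpha s\geq0$.
        \item If $\alpha>0$, then $\Im\sigma(w)>0$ for $w<0$.
    \end{enumerate}
\end{lem}

\begin{proof}
    Here $d\geq3$, and equation~\eqref{eqn:Dderivs} gives $D_s\neq0$ and $D_k=0$.
    We solve $D=0$ for $s$ as an analytic function of $k$, whose derivative vanishes at $0$, and put $k=\sqrt w$.
    At $k=0$ we have $(\partial_kR_k)f_*=0$, so differentiating~\eqref{eqn:LS} shows that the $k$ derivatives of $f$ and $u$ also vanish there.
    Thus all three functions are power series in $\sqrt w$ with no linear term.
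    This proves the first property.

    For $k>0$, the spatial Fourier transform of $u$ is $\hat f(p)/(\abs{p}^2+k^2)$.
    On $\abs{p}\leq1$, it is $\bigoh(\abs{p}^{-2})$ if $d\geq5$.
    If $d=3$ it is $\bigoh(\abs{p}^{-1})$, because $\int f_*=0$ implies $\hat f(p)=\bigoh(\abs{p}+k)$.
    Also $f\to f_*$ in $L^2$, so dominated convergence yields $u\to u_*$ in $L^2$.
    Pairing $(H(\sigma)+w)u=0$ with $u_*$ gives $\int u_*(V(\cdot,\sigma)-V(\cdot,0)+w)u=0$, whence $\sigma'(0)=-1/\alpha$.
    The second property follows.

    For $w<0$, $R_{\sqrt w}$ is the outgoing resolvent at energy $\abs{w}$, and
    \[
        \Im\int\bar f\,R_{\sqrt w}f\D x=\int\Im V(x,\sigma)\abs{u}^2\D x=\left(\alpha\norm{u_*}^2+o(1)\right)\Im\sigma
    \]
    as $w\to0$.
    The left side is a positive multiple of the integral of $\abs{\hat f}^2$ over the sphere $\abs{p}^2=\abs{w}$.
    If it vanished, then $\sigma$ would be real and, as $\hat f$ is smooth, $u$ would belong to $L^2$.
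    So $H(\sigma)$ would have a positive eigenvalue, contradicting proposition~\ref{prop:NoPositive}.
\end{proof}

\subsection{Validity of the half line representation}

At a resonant contact, we lift a function $q$ on $(0,\infty)$ to $\RR^d$ in two ways:
\[
    (Lq)(x)=r^{-(d-1)/2}h(x,s)q(r),\qquad(Jq)(x)=r^{-(d-1)/2}c(x/r)q(r).
\]
The map $J$ is an isometry of $L^2$ spaces and, by~\eqref{eqn:hBounds},
\begin{equation} \label{eqn:LJ}
    \norm{Lq-Jq}\leq C\left(\abs{s}\norm{q}+\sup\abs{q}\right).
\end{equation}
For $b>0$, let $B_b(r)=\sqrt{2b}\,\re^{-br}$, which has norm $1$.
If $k(s)>0$, then $LB_{k(s)}$ is an eigenfunction of $H(s)$.
Since $k(s)=\bigoh(s)$, it follows that
\begin{equation} \label{eqn:phiB}
    \norm{\phi(s)-\re^{\ri\theta}JB_{k(s)}}\leq C\abs{s}^{1/2}.
\end{equation}

\begin{prop} \label{prop:Lift}
    Suppose that $q(\cdot,s)$ is continuously differentiable in $s$ with values in $H^3(0,\infty)$, and satisfies the dynamic Robin condition $q_r(0,s)+k(s)q(0,s)=0$.
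    Then
    \begin{equation} \label{eqn:Lift}
        \norm{(\ri\epsilon\partial_s-H)Lq}\leq C\left(\norm{\ri\epsilon q_s+q_{rr}}+\epsilon\norm{q}+\sup_{r>0}\frac{\abs{q_r+kq}}r\right).
    \end{equation}
\end{prop}

\begin{proof}
    We have $Lq=uz$ with $z=\re^{kr}q$.
    The Robin condition says that $z_r=0$ at $r=0$.
    Hence $z(\abs{x})\in W^{2,\infty}_\loc(\RR^d)$ and $Lq\in H^2_\loc$, so there is no singular term at the origin.
    The equation for $u$ gives
    \[
        -H(uz)=k^2uz+2u_rz_r+u\left(z_{rr}+\tfrac{d-1}rz_r\right).
    \]
    On substituting for $u$ and $z$, this becomes
    \[
        r^{(d-1)/2}(\ri\epsilon\partial_s-H)Lq=h\,(\ri\epsilon q_s+q_{rr})+\ri\epsilon h_sq+2h_r\,(q_r+kq).
    \]
    Now apply~\eqref{eqn:hBounds}, noting that $r\langle r\rangle^{-2}\in L^2(0,\infty)$.
\end{proof}

We need only consider contacts at which the bound state is present just before $s=0$.
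Then there is an integer $\nu\geq1$, the \emph{order} of the contact, such that
\begin{equation} \label{eqn:Order}
    k(s)=\kappa(-s)^\nu(1+\bigoh(s)),\qquad\kappa>0.
\end{equation}
The relevant scales are
\begin{equation} \label{eqn:Scales}
    \delta=(\kappa\epsilon^\nu)^{1/(2\nu+1)},\qquad\ell=\epsilon/\delta^2=(\epsilon/\kappa^2)^{1/(2\nu+1)},\qquad\xi=\delta r,\qquad\tau=s/\ell.
\end{equation}
Both $\delta$ and $\ell$ tend to $0$ with $\epsilon$, and $k(\ell\tau)/\delta\to(-\tau)^\nu$.
We write $(\mathcal D_\delta Q)(r)=\delta^{1/2}Q(\delta r)$ for the unitary dilation.

\subsection{Outgoing waves do not return}

For $M\in L^2(0,\infty)$, define the free wave on $\xi>0$, and its lift, by
\begin{equation} \label{eqn:Z}
    Z(\xi,\tau)=\int_0^\infty\re^{\ri\la\xi-\ri\la^2\tau}M(\la)\D\la,\qquad\Omega(s)=J\mathcal D_\delta Z(\cdot,s/\ell).
\end{equation}
The next lemma is a form of Cook's argument from scattering theory.
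It is the reason that we need no information on the spectrum of $H(s)$ after the bound state has gone.

\begin{lem} \label{lem:Escape}
    We have $\norm{Z(\cdot,\tau)}\to0$ as $\tau\to-\infty$.
    For each fixed $s>0$, $\Omega(s)\to0$ in $L^2_\loc$ as $\epsilon\to0$.
    Moreover,
    \[
        \lim_{T\to\infty}\limsup_{\epsilon\to0}\sup_{T\ell\leq s\leq s_+}\norm{U(s,T\ell)\Omega(T\ell)-\Omega(s)}=0.
    \]
\end{lem}

\begin{proof}
    Because $\norm{Z(\cdot,\tau)}\leq\sqrt{2\pi}\norm{M}$ and $U$ is unitary, we may assume that $M$ is smooth and compactly supported in $[\la_0,\infty)$, with $\la_0>0$.
    Integration by parts shows that $Z$ and $Z_\xi$ are $\bigoh((\xi+\abs{\tau})^{-N})$ for every $N$, both when $\tau\leq-1$ and when $\tau\geq1$, $\xi\leq\la_0\tau$.
    This proves the first two claims.

    Let $\chi$ be smooth, equal to $0$ on $[0,\la_0/2]$ and to $1$ on $[\la_0,\infty)$, and put $\tilde Z=\chi(\xi/\tau)Z$ for $\tau\geq1$.
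    Then $\tilde Z-Z$ and $\ri\tilde Z_\tau+\tilde Z_{\xi\xi}$ both have norm $\bigoh(\tau^{-2})$.
    The function $\Psi=J\mathcal D_\delta\tilde Z$ is supported in $r\geq\la_0\tau/2\delta$, and $\Delta Jq=Jq_{rr}$ whenever $q$ vanishes near $0$.
    By~\eqref{eqn:V}, the right side of~\eqref{eqn:Duhamel} for this $\Psi$ is at most
    \[
        C\int_T^\infty\left(\tau^{-2}+\delta^{-2}\re^{-\mu\la_0\tau/\delta}\right)\D\tau,
    \]
    which tends to $C/T$ as $\epsilon\to0$.
\end{proof}

\section{Example: a crossing of first order} \label{sec:Example}

In the variables~\eqref{eqn:Scales}, proposition~\ref{prop:Lift} directs us to the problem
\begin{subequations} \label{eqn:Model}
\begin{align}
    \tag{\theparentequation.PDE} \label{eqn:Model.PDE}
    \ri Q_\tau+Q_{\xi\xi}&=0,&(\xi,\tau)&\in(0,\infty)\times\RR,\\
    \tag{\theparentequation.dBC} \label{eqn:Model.dBC}
    Q_\xi(0,\tau)+(-\tau)^\nu Q(0,\tau)&=0,&\tau&\in\RR.
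\end{align}
\end{subequations}
The first example of \S\ref{sec:Intro} has $\nu=1$, but we keep $\nu$ general for as long as possible.

By~\cite[\S4.1]{ST2022}, the boundary value $y=Q(0,\cdot)$ of such a problem satisfies an equation of order $\frac12$, with an inhomogeneous term that comes from the initial datum.
We want a solution that starts at time $-\infty$ with no incoming radiation.
So we drop that term, and study
\begin{equation} \label{eqn:FLODE}
    \mathrm D^{1/2}y(\tau)-\sqrt\ri\,(-\tau)^\nu y(\tau)=0,
\end{equation}
where $\mathrm D^{1/2}$ is the half derivative based at $-\infty$, which multiplies $\re^{\ri w\tau}$ by $\sqrt\ri\sqrt w$.
If $y(\tau)=\int\re^{\ri w\tau}F(w)\D w$, then equation~\eqref{eqn:FLODE} becomes
\begin{equation} \label{eqn:ODE}
    (-\ri\partial_w)^\nu F(w)=\sqrt w\,F(w),\qquad w\in\RR,
\end{equation}
and the corresponding solution representation is
\begin{equation} \label{eqn:Q}
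    Q(\xi,\tau)=\int_{-\infty}^\infty\re^{\ri w\tau-\sqrt w\,\xi}F(w)\D w.
\end{equation}
The integral is understood as the limit with a smooth cutoff that recedes to infinity.
Positive $w$ describe the bound state and negative $w$ describe outgoing radiation.
The next proposition verifies the representation directly.
We use the notation
\[
    S(w)=\tfrac{2\nu}{2\nu+1}w^{1+1/(2\nu)},\qquad\gamma=\tfrac{\nu-1}{4\nu}.
\]

\begin{prop} \label{prop:Model}
    Suppose that $F\in C^\nu(\RR)$ solves equation~\eqref{eqn:ODE}, and that
    \[
        F=a_-\re^{\ri S}+a_+\re^{-\ri S}+F_0,
    \]
    where $F_0$ decays faster than any power at $\pm\infty$, and $a_\pm$ are smooth and supported in $[1,\infty)$.
    Suppose further that, for all $j\geq0$, as $w\to\infty$,
    \[
        \partial_w^j\left(a_\pm-C_\pm w^{-\gamma}\right)=\bigoh(w^{-\gamma-j-1}),\qquad\mbox{where}\qquad\abs{C_-}=(2\pi\nu)^{-1/2},\quad\abs{C_+}=A\abs{C_-}.
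    \]
    Define $Q$ by equation~\eqref{eqn:Q}, and $Z$ by equation~\eqref{eqn:Z} with $M(\la)=2\la F(-\la^2)$.
    Then
    \begin{enumerate}
        \item $Q$ is smooth in $\tau$ with values in every $H^m(0,\infty)$, and solves problem~\eqref{eqn:Model}.
        \item As $\tau\to-\infty$, $\norm{Q(\cdot,\tau)-\re^{\ri\theta}B_{\abs{\tau}^\nu}}\to0$.
        \item As $\tau\to+\infty$, $\norm{Q(\cdot,\tau)-A\re^{\ri\theta}B_{\tau^\nu}-Z(\cdot,\tau)}\to0$.
    \end{enumerate}
\end{prop}

\begin{proof}
    The part of integral~\eqref{eqn:Q} with $w<0$ is $Z$.
    It is smooth in the stated sense because $M$ decays rapidly, and it tends to $0$ as $\tau\to-\infty$ by lemma~\ref{lem:Escape}.

    For $w>0$, we regard $\re^{-\sqrt w\xi}$ as a Hilbert space valued function of $w$.
    Its $j$th derivative has norm $\bigoh(w^{-1/4-j}\langle w\rangle^{m/2})$ in $H^m(0,\infty)$.
    The contribution of $F_0$ on $w>0$ thus converges absolutely in $H^m$, as do its $\tau$ derivatives.
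    It tends to $0$ as $\abs{\tau}\to\infty$ by the Riemann-Lebesgue lemma.

    The remaining contributions have phases $w\tau\pm S(w)$, with $S'(w)=w^{1/(2\nu)}$.
    Where $\abs{\tau\pm S'}\geq c(\abs{\tau}+S')$, each integration by parts gains a factor $\bigoh(w^{-1}(\abs{\tau}+w^{1/(2\nu)})^{-1})$.
    Hence these integrals, and all their $\tau$ derivatives, converge in $H^m$, locally uniformly in $\tau$.
    Equation~\eqref{eqn:Model.PDE} follows by differentiating under the integral.
    The boundary values $Q(0,\cdot)$ and $Q_\xi(0,\cdot)$ are the Fourier transforms of the tempered distributions $F$ and $-\sqrt wF$, so~\eqref{eqn:Model.dBC} is the transform of~\eqref{eqn:ODE}.

    The same integrations by parts show that, as $\abs{\tau}\to\infty$, only a neighbourhood $\frac12\leq w/\tau^{2\nu}\leq2$ of the stationary point $w=\tau^{2\nu}$ contributes.
    This point belongs to the $a_-$ term if $\tau<0$, and to the $a_+$ term if $\tau>0$.
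    On rescaling $w$ by $\tau^{2\nu}$ and $\xi$ by $\abs{\tau}^{-\nu}$, we obtain an integral with a fixed nondegenerate phase, large parameter $\abs{\tau}^{2\nu+1}$, and an $L^2$ valued amplitude that is bounded with all its derivatives after normalisation.
    The method of stationary phase gives
    \[
        \re^{\ri\theta}\abs{C_\mp}w^{-\gamma}\sqrt{2\pi/S''(w)}\,\re^{-\sqrt w\xi}+o(1)
        =\re^{\ri\theta}\abs{C_\mp}\sqrt{2\pi\nu}\,B_{\sqrt w}(\xi)+o(1)
    \]
    in $L^2$, evaluated at $w=\tau^{2\nu}$.
    The last two claims follow.
\end{proof}

When $\nu=1$, equation~\eqref{eqn:ODE} is of first order, and
\[
    F(w)=(2\pi)^{-1/2}\exp\left(\tfrac23\ri w^{3/2}\right)
\]
satisfies the hypotheses of proposition~\ref{prop:Model} with $A=0$.
So the bound state is converted entirely into radiation, whose rescaled momentum has probability density
\begin{equation} \label{eqn:Demkov}
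    2\pi\abs{M(\la)}^2=4\la^2\re^{-4\la^3/3},\qquad\la>0.
\end{equation}
This is the distribution found by Demkov~\cite{Dem1964}.

\section{Further examples} \label{sec:Further}

\subsection{Resonant contacts of higher order}

For general $\nu$, we solve equation~\eqref{eqn:ODE} by comparing rotated copies of one solution, a classical way to compute Stokes multipliers.
Put $p=\nu+\frac12$.
On the Riemann surface of the logarithm, the equation
\begin{equation} \label{eqn:g}
    (-\partial_w)^\nu g=w^{1/2}g
\end{equation}
has a basis of Frobenius solutions
\begin{equation} \label{eqn:Frobenius}
    \sum_{m=0}^\infty Y_{j,m}w^{j+mp},\qquad Y_{j,0}=1,\qquad
    Y_{j,m}=(-1)^\nu\frac{\Gamma(j+mp-\nu+1)}{\Gamma(j+mp+1)}Y_{j,m-1},
\end{equation}
for $0\leq j\leq\nu-1$.
These series converge everywhere.
Their restrictions to $\arg w\in\{0,-\pi\}$ belong to $C^\nu(\RR)$, since every noninteger exponent exceeds $\nu$.
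By proposition~\ref{prop:Meijer}, one solution has the asymptotic expansion
\begin{equation} \label{eqn:gAsymp}
    g(w)\sim(2\pi\nu)^{-1/2}w^{-\gamma}\re^{-S(w)}\Big(1+\sum_{j\geq1}\beta_jw^{-jp/\nu}\Big),
    \qquad\abs{\arg w^{p/\nu}}\leq\tfrac{3\pi}4.
\end{equation}
By Cauchy's estimates, the expansion of $\re^Sg$ may be differentiated in smaller sectors.

\begin{prop} \label{prop:AllOrders}
    For every $\nu\geq1$, there is a function $F$ that satisfies the hypotheses of proposition~\ref{prop:Model} with $A=A_\nu$.
    Here $A_\nu$ is given by equation~\eqref{eqn:Anu} if $\nu$ is even, and $A_\nu=0$ if $\nu$ is odd.
\end{prop}

\begin{proof}
    For $0\leq m\leq\nu$, let
    \[
        g_m(w)=g(w\re^{\ri\vartheta_m}),\qquad\vartheta_m=\left(2\pi m-\tfrac{\nu\pi}2\right)/p.
    \]
    Since $\ri^\nu\re^{\ri p\vartheta_m}=1$, each $g_m$ solves equation~\eqref{eqn:ODE}.
    Rotation of $w$ through the angle $2\pi/p$ maps $g_m$ to $g_{m+1}$.
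    It also multiplies the $j$th series~\eqref{eqn:Frobenius} by $\zeta^j$, where $\zeta=\re^{2\pi\ri/p}$.
    Therefore
    \[
        \sum_{m=0}^\nu c_mg_m=0,\qquad\mbox{where}\qquad\sum_{m=0}^\nu c_mz^m=\prod_{j=0}^{\nu-1}(1-\zeta^{-j}z).
    \]
    This relation gives two formulae for one function:
    \begin{equation} \label{eqn:F}
        F=\sum_{0\leq m\leq\nu/2}c_mg_m=-\sum_{\nu/2<m\leq\nu}c_mg_m.
    \end{equation}

    For $w>0$, we use the first formula.
    The argument of $S(w\re^{\ri\vartheta_m})$ is $-\frac\pi2+\frac{2\pi m}\nu$.
    By expansion~\eqref{eqn:gAsymp}, $g_0$ oscillates like $\re^{\ri S}$, and $g_m$ decays exponentially for $0<m<\nu/2$.
    If $\nu$ is even, then $g_{\nu/2}$ oscillates like $\re^{-\ri S}$, with a leading coefficient of the same modulus as that of $g_0$.

    For $w<0$, we use the second formula.
    The argument of $S(w\re^{\ri\vartheta_m})$ is now $-\frac{3\pi}2+(2m-\frac12)\frac\pi\nu$, which lies in $(-\frac\pi2,\frac\pi2)$ for all integers $m$ with $\nu/2<m\leq\nu$.
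    So $F$ decays exponentially as $w\to-\infty$.

    As $c_0=1$, the hypotheses hold with $A=0$ for odd $\nu$, and with $A=\abs{c_{\nu/2}}$ for even $\nu$.
    By Gauss's binomial formula,
    \[
        \abs{c_{\nu/2}}=\prod_{m=1}^{\nu/2}\left\lvert\frac{1-\zeta^{\nu+1-m}}{1-\zeta^m}\right\rvert
        =\prod_{m=1}^{\nu/2}\frac{\sin((m-\frac12)\pi/p)}{\sin(m\pi/p)}=A_\nu. \qedhere
    \]
\end{proof}

For the second example of \S\ref{sec:Intro} with $\nu=2$, we have $A_2=\sin(\pi/5)/\sin(2\pi/5)=(\sqrt5-1)/2$.

\subsection{A crossing without a resonance}

At a contact that is not resonant, the relation between $k$ and $s$ is solved for $s$ instead of $k$.
The analogue of equation~\eqref{eqn:FLODE} is $\sigma(-\ri\epsilon\partial_s)y=sy$, where $\sigma$ is a power series in the half derivative.
Its Fourier transform is again of first order, as in the models of Demkov and Osherov~\cite{DO1968}, and this suggests the ansatz in the following proof.

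\begin{thm} \label{thm:Nonresonant}
    Suppose that $0$ is a transversal contact that is not resonant, and that $E<0$ on $[s_1,0)$.
    Then $U(s_+,s_1)\phi(s_1)\to0$ in $L^2_\loc$ as $\epsilon\to0$.
\end{thm}

\begin{proof}
    We use lemma~\ref{lem:Nonresonant}, in which necessarily $\alpha>0$.
    Fix $\chi\in C_c^\infty(\RR)$, equal to $1$ near $0$, with support so small that the lemma holds there, and $\sigma'<0$ on its nonnegative part.
    For vector valued $v$, define
    \[
        I[v](s)=\epsilon^{-1/2}\int\re^{\ri\Phi/\epsilon}\chi(w)v(w)\D w,\qquad\Phi(w,s)=ws-\int_0^w\sigma(w')\D w'.
    \]
    Then $\Im\Phi\geq0$ and $\Phi_w=s-\sigma(w)$.
    The second derivatives of $\sigma$, $f$ and $u$ are integrable, so we may integrate by parts twice.
    On any closed set of real $s$ that is disjoint from $\sigma(\operatorname{supp}\chi)$, this gives
    \begin{equation} \label{eqn:Nonstationary}
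        \norm{I[f](s)}_X+\norm{I[u](s)}_Y\leq C\epsilon^{3/2}(1+\abs{s})^{-2}.
    \end{equation}
    In particular, $I[f]\in L^1(\RR;L^2)$.

    Let $\Psi=I[u]$.
    We claim that
    \begin{equation} \label{eqn:Retarded}
        \Psi(s)=\frac\ri\epsilon\int_{-\infty}^s\re^{\ri(s-s')\Delta/\epsilon}I[f](s')\D s'.
    \end{equation}
    Indeed, if the factor $\re^{-\varrho(s-s')/\epsilon}$ with $\varrho>0$ is inserted, then the right side is $I[(-\Delta+w-\ri\varrho)^{-1}f]$.
    This converges to $I[u]$, locally uniformly in $x$, as $\varrho\to0$.
    Thus $\Psi$ is continuous with values in $L^2$, and
    \begin{equation} \label{eqn:Residual}
        \mathcal R:=(\ri\epsilon\partial_s-H)\Psi=-I[f]-V(\cdot,s)I[u]=I\big[(V(\cdot,\sigma)-V(\cdot,s))u\big].
    \end{equation}
    We now fix a small $s_0>0$, and examine the time $-s_0$, the interval $[-s_0,s_0]$, and the later times.

    Let $w_0>0$ satisfy $\sigma(w_0)=-s_0$; we may assume that $\chi=1$ near $w_0$.
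    Write $\chi=\chi_1+\chi_2$, with $\chi_1\in C_c^\infty(0,\infty)$ and $\chi_2$ supported in $w\leq w_0/2$.
    Statements~\eqref{eqn:Nonstationary} and~\eqref{eqn:Retarded} also hold with $\chi_2$ in place of $\chi$, and the former then applies for all $s\leq-s_0$.
    So $\chi_2$ contributes $\bigoh(\epsilon^{1/2})$ to $\Psi(-s_0)$ in $L^2$.
    On the support of $\chi_1$, the phase is real and $u$ is a smooth $L^2$ valued function.
    By stationary phase, as $\epsilon\to0$,
    \begin{equation} \label{eqn:Initial}
        \Psi(-s_0)=N\re^{\ri\theta}\phi(-s_0)+o(1),\qquad N=\left(2\pi/\abs{\sigma'(w_0)}\right)^{1/2}\norm{u(w_0)}.
    \end{equation}
    Note that $N\to\sqrt{2\pi\alpha}\,\norm{u_*}>0$ as $s_0\to0$.

    For $\abs{s}\leq s_0$, expand $V(\cdot,\sigma)-V(\cdot,s)=(\sigma-s)\sum_{m\geq0}s^mV_m(\sigma)$.
    By analyticity, $V_m$ and $\partial_\sigma V_m$ are bounded by $C^{m+1}\re^{-2\mu r}$.
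    Since $\sigma-s=-\Phi_w$, one integration by parts in equation~\eqref{eqn:Residual} gives
    \[
        \mathcal R(s)=-\ri\epsilon^{1/2}\sum_{m\geq0}s^m\int\re^{\ri ws/\epsilon}v_m(w)\D w,
        \qquad v_m=\re^{\ri\Phi(w,0)/\epsilon}\,\partial_w\big(\chi V_m(\sigma)u\big).
    \]
    The norm of $v_m$ in $L^2(\RR\times\RR^d)$ is at most $C^{m+1}$, for a constant independent of $\epsilon$ and $s_0$.
    If $s_0$ is small, then Plancherel's theorem bounds the norm of $\mathcal R$ in $L^2([-s_0,s_0]\times\RR^d)$ by $C\epsilon$.
    Hence
    \[
        \frac1\epsilon\int_{-s_0}^{s_0}\norm{\mathcal R(s)}\D s\leq Cs_0^{1/2}.
    \]

    For $s\geq s_0$, estimate~\eqref{eqn:Nonstationary} applies, because $\sigma(w)\leq0$ for $w\geq0$ and $\sigma(w)$ is not real for $w<0$.
    So $\norm{\mathcal R(s)}=\bigoh(\epsilon^{3/2})$ on $[s_0,s_+]$, and $\Psi(s_+)\to0$ in $L^2_\loc$.

    Finally, we apply proposition~\ref{prop:Kato} on $[s_1,-s_0]$, followed by~\eqref{eqn:Initial} and~\eqref{eqn:Duhamel}.
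    For every ball $\mathcal B$, we obtain
    \[
        \limsup_{\epsilon\to0}\norm{U(s_+,s_1)\phi(s_1)}_{L^2(\mathcal B)}\leq Cs_0^{1/2},
    \]
    and $s_0$ may be taken arbitrarily small.
\end{proof}

\section{General adiabatic limit} \label{sec:General}

\subsection{Passage through one resonant contact}

\begin{thm} \label{thm:Resonant}
    Suppose that $0$ is a resonant contact of order $\nu$, as in equation~\eqref{eqn:Order}.
    Let $s_-\leq s_1<0<s_2\leq s_+$, with $E<0$ on $[s_1,0)$ and, if $\nu$ is even, also on $(0,s_2]$.
    Define $\Omega$ by equation~\eqref{eqn:Z}, with $M(\la)=2\la F(-\la^2)$ and $F$ given by equation~\eqref{eqn:F}.
    Then, as $\epsilon\to0$,
    \begin{enumerate}
        \item $U(s_2,s_1)\phi(s_1)=A_\nu\re^{\ri\theta}\phi(s_2)+\re^{\ri\theta}\Omega(s_2)+o(1)$ in $L^2$, where the first term on the right is absent if $\nu$ is odd.
        \item $U(s_+,s_2)\Omega(s_2)\to0$ in $L^2_\loc$.
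    \end{enumerate}
\end{thm}

\begin{proof}
    The second claim follows from lemma~\ref{lem:Escape} and unitarity.
    For the first, fix a small $s_0>0$ and a large $T$, and divide the time interval at $\pm s_0$ and $\pm T\ell$.

    Consider a component of $\{T\ell\leq\abs{s}\leq s_0\}$ on which $k>0$.
    There we correct the bound state by the quadratic phase of the lens transform:
    \[
        q(r,s)=B_{k(s)}(r)\exp\left(\ri\beta(s)r^2+\frac\ri\epsilon\int^sk(s')^2\D s'\right),\qquad\beta=-\frac{\epsilon k'}{4k}.
    \]
    Differentiation gives
    \[
        \ri\epsilon q_s+q_{rr}=-(\epsilon\beta'+4\beta^2)r^2q,\qquad q_r+kq=2\ri\beta rq.
    \]
    In particular, $q$ satisfies the Robin condition of proposition~\ref{prop:Lift}.
    By equation~\eqref{eqn:Order}, $\beta=\bigoh(\epsilon/\abs{s})$ and $\beta'=\bigoh(\epsilon/s^2)$.
    Also $\norm{r^2q}=\sqrt{3/2}\,k^{-2}$ and $\sup\abs{q}=\bigoh(\abs{s}^{1/2})$.
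    So inequality~\eqref{eqn:Lift} yields
    \[
        \epsilon^{-1}\norm{(\ri\epsilon\partial_s-H)Lq}\leq C\left(\epsilon\abs{s}^{-2\nu-2}+\abs{s}^{-1/2}\right).
    \]
    Because $\ell^{2\nu+1}=\epsilon/\kappa^2$, the integral of this over the component is at most $C(T^{-2\nu-1}+s_0^{1/2})$.
    Removing the quadratic phase changes $q$ by $\bigoh(\abs{\beta}k^{-2})=\bigoh(T^{-2\nu-1})$ in norm.
    Therefore, by~\eqref{eqn:Duhamel} and~\eqref{eqn:LJ}, for any $a,b$ in the component,
    \begin{equation} \label{eqn:Outer}
        \norm{U(b,a)JB_{k(a)}-\re^{\ri\theta}JB_{k(b)}}\leq C\left(T^{-2\nu-1}+s_0^{1/2}\right),
    \end{equation}
    with $C$ independent of $\epsilon$, $T$ and $s_0$.

    For $\abs{s}\leq T\ell$, we use the solution $Q$ provided by propositions~\ref{prop:Model} and~\ref{prop:AllOrders}.
    The difference $\Delta_\epsilon(\tau)=(-\tau)^\nu-k(\ell\tau)/\delta$ between the model Robin coefficient and the true one is $\bigoh(\ell)$ in $C^1[-T,T]$.
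    We compensate for it by setting
    \[
        \tilde Q(\xi,\tau)=Q(\xi,\tau)+\Delta_\epsilon(\tau)Q(0,\tau)\,\xi\re^{-\xi},\qquad q(\cdot,s)=\mathcal D_\delta\tilde Q(\cdot,s/\ell).
    \]
    Then $q_r+kq$ vanishes at $r=0$.
    With constants that depend on $T$, the three terms on the right of~\eqref{eqn:Lift} are $\bigoh(\delta^2\ell)$, $\bigoh(\epsilon)$ and $\bigoh(\delta^{5/2})$, the last by the mean value theorem.
    The interval has length $2T\epsilon/\delta^2$, so the right side of~\eqref{eqn:Duhamel} is $\bigoh(\ell+\delta^{1/2})$.
    Using~\eqref{eqn:LJ} at the endpoints, we find that, for fixed $T$, as $\epsilon\to0$,
    \begin{equation} \label{eqn:Inner}
        \norm{U(T\ell,-T\ell)J\mathcal D_\delta Q(\cdot,-T)-J\mathcal D_\delta Q(\cdot,T)}\to0.
    \end{equation}

    It remains to join the pieces.
    Write $\simeq$ for equality up to an error in $L^2$ whose upper limit as $\epsilon\to0$ tends to $0$ as $T\to\infty$ and $s_0\to0$.
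    By equation~\eqref{eqn:Order}, $B_{k(-T\ell)}\simeq\mathcal D_\delta B_{T^\nu}$, and the same is true of $B_{k(T\ell)}$ if $\nu$ is even.
    Proposition~\ref{prop:Kato} on $[s_1,-s_0]$, estimates~\eqref{eqn:phiB} and~\eqref{eqn:Outer}, and the second claim of proposition~\ref{prop:Model} give
    \[
        U(-T\ell,s_1)\phi(s_1)\simeq\re^{\ri\theta}J\mathcal D_\delta Q(\cdot,-T).
    \]
    Then~\eqref{eqn:Inner} and the third claim of proposition~\ref{prop:Model} give
    \[
        U(T\ell,s_1)\phi(s_1)\simeq A_\nu\re^{\ri\theta}J\mathcal D_\delta B_{T^\nu}+\re^{\ri\theta}\Omega(T\ell).
    \]
    We propagate the last term to time $s_2$ by lemma~\ref{lem:Escape}.
    If $\nu$ is even, we propagate the other term by~\eqref{eqn:Outer}, \eqref{eqn:phiB} and proposition~\ref{prop:Kato}.
    This proves the first claim with $\simeq$ in place of equality.
    The error in that claim, minimised over the two phases, does not depend on $T$ or $s_0$, so it tends to $0$ with $\epsilon$.
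\end{proof}

In particular, after a contact of first order, the particle leaves with radial momentum $(\kappa\epsilon)^{1/3}\la$, where $\la$ has the limiting density~\eqref{eqn:Demkov}.

\subsection{The survival probability} \label{ssec:Global}

\begin{thm} \label{thm:Main}
    Consider problem~\eqref{eqn:IVP} under the assumptions of \S\ref{sec:Intro}.
    Suppose that every contact is simple, and is either resonant or transversal.
    This always holds if $d=1$, or if $d=3$ and $n=1$.
    Then there are finitely many contacts, and the following statements hold as $\epsilon\to0$.
    \begin{enumerate}
        \item If $E$ vanishes on an interval of positive length, then $\psi(s_+)\to0$ in $L^2_\loc$, and $P_\epsilon\to0$.
        \item Otherwise, every contact $s_j$ is resonant, $E$ has a zero of order $2\nu_j$ at $s_j$ for some even $\nu_j$, and
        \[
            P_\epsilon\to\prod_jA_{\nu_j}^2,
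        \]
        with $A_\nu$ given by equation~\eqref{eqn:Anu}.
    \end{enumerate}
\end{thm}

\begin{proof}
    The cases in which the hypothesis is automatic are established in proposition~\ref{prop:Automatic}.
    The contacts form a compact set, and each is isolated by lemma~\ref{lem:Resonant} or lemma~\ref{lem:Nonresonant}, so there are finitely many.
    The same lemmas show that $E$ is negative on both sides of a resonant contact at which $k$ vanishes to even order.
    At any other contact, $E$ is negative on one side and zero on the other.

    We follow $\psi$ through the contacts in order.
    At each resonant contact of even order, theorem~\ref{thm:Resonant} splits the bound state into $A_{\nu_j}\re^{\ri\theta}$ times the bound state, and a term whose evolution to time $s_+$ tends to $0$ in $L^2_\loc$.
    By linearity, we need only continue with the former.
    If all the contacts are of this kind, then
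    \[
        \psi(s_+)-\re^{\ri\theta}\Big(\prod_jA_{\nu_j}\Big)\phi(s_+)\to0\qquad\mbox{in }L^2_\loc.
    \]
    When there are no contacts, this is proposition~\ref{prop:Kato}.

    Otherwise $E$ vanishes on an interval, and $E<0$ just before the first contact of another kind.
    Theorem~\ref{thm:Resonant} with $\nu$ odd, or theorem~\ref{thm:Nonresonant}, applies at that contact and shows that $\psi(s_+)\to0$ in $L^2_\loc$.
    In both cases, a family that is bounded in $L^2$ and tends to $0$ in $L^2_\loc$ tends weakly to $0$, which gives the limit of $P_\epsilon$.
\end{proof}

The three examples of \S\ref{sec:Intro} follow.
Their contacts are simple by proposition~\ref{prop:Automatic}.
In the first and third, they are transversal.
In the second, equation~\eqref{eqn:Dderivs}, with the coupling constant as the parameter, shows that $k$ vanishes to exactly the order $\nu$.

\section{Conclusion} \label{sec:Conclusion}

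We have found the adiabatic limit of the survival probability for a bound state that reaches the continuous spectrum.
For potentials satisfying~\eqref{eqn:V}, the answer is complete in one dimension, and for the ground state in three.
At a resonant contact, we have also identified the emitted wave in $L^2$.
The shape of the potential enters only through one Robin coefficient, and the probability is the squared modulus of a connection coefficient for the fractional differential equation~\eqref{eqn:FLODE}.

\begin{rmk}
    The proofs use analyticity only near the contacts through which the bound state passes.
    After it has disappeared, they use nothing about $V$ except continuity in $s$ and uniform exponential decay.
    So the loss is permanent, however the potential is varied afterwards, and no other bound state is populated either.
\end{rmk}

\begin{rmk}
    We have not treated contacts that fail to be simple, nor contacts that are neither resonant nor transversal.
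    These can occur for excited states in three dimensions, and in higher dimensions.
    In the former case, we expect a system of fractional differential equations in place of equation~\eqref{eqn:FLODE}.
\end{rmk}

\begin{rmk}
    Even dimensions are also left open, as are slowly decaying potentials.
    In even dimensions the free resolvent has a logarithmic singularity at the threshold, so the reduced equation is no longer built from half derivatives, and we do not expect formula~\eqref{eqn:Anu} to apply.
\end{rmk}

\appendix

\section{Background results} \label{sec:Background}

The first three results are quoted from the literature, in the forms used above.

\begin{prop}[\cite{Kat1950}] \label{prop:Kato}
    If $E(s)$ is a simple negative eigenvalue for all $s\in[a,b]$, then $\norm{U(b,a)\phi(a)-\re^{\ri\theta}\phi(b)}=\bigoh(\epsilon)$.
\end{prop}

\begin{prop}[\cite{Kat1959}] \label{prop:NoPositive}
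    If $V$ is real, bounded and exponentially decaying, then $-\Delta+V$ has no positive eigenvalue.
\end{prop}

\begin{prop}[{\cite[\S\S5.4 and 5.7]{Luk1969}}] \label{prop:Meijer}
    The Meijer function $G(z)=G^{\nu,0}_{0,\nu}(z\mid b_1,\ldots,b_\nu)$ satisfies $\prod_j(z\partial_z-b_j)G=(-1)^\nu zG$.
    As $z\to\infty$ with $\abs{\arg z}\leq\nu\pi$, it has an asymptotic expansion
    \[
        G(z)\sim\frac{(2\pi)^{(\nu-1)/2}}{\sqrt\nu}z^\omega\re^{-\nu z^{1/\nu}}\Big(1+\sum_{j\geq1}M_jz^{-j/\nu}\Big),
        \qquad\nu\omega=\frac{1-\nu}2+\sum_jb_j.
    \]
\end{prop}

The choice $b_j=(j-1)/p$ and $z=p^{-\nu}w^p$ turns the differential equation into~\eqref{eqn:g}.
It also gives $\nu z^{1/\nu}=S(w)$ and $p\omega=-\gamma$, so a constant multiple of $G$ has the expansion~\eqref{eqn:gAsymp}.

The last result is also well known; see~\cite{KS1980} for ground states.
We include a proof for completeness.

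\begin{prop} \label{prop:Automatic}
    If $d=1$ or $n=1$, then every contact is simple.
    If $d=1$, or if $d=3$ and $n=1$, then every contact is resonant.
\end{prop}

\begin{proof}
    A nonzero threshold solution exists at any contact.
    Otherwise the Wronskian of the Jost solutions if $d=1$, or the operator $1+K$ if $d\geq3$, would be invertible near $(0,s_*)$, and there would be no small eigenvalues at nearby times.
    If $d=1$, every solution that is bounded at $+\infty$ is a multiple of $j_+$, which tends to $1$.
    So the contact is simple and resonant.

    Let $d\geq3$ and $n=1$, so that $H(s_*)\geq0$.
    A real threshold solution $u\neq0$ lies in $\dot H^1$, and minimises the nonnegative form $\int\abs{\nabla u}^2+Vu^2$ on that space.
    So does $\abs{u}$, which is therefore a solution, and is strictly positive by Harnack's inequality.
    As no nonzero real threshold solution has a zero, the contact is simple.

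    Finally, let $d=3$, take $u_*>0$, and let $m(r)>0$ be $r$ times the spherical mean of $u_*$.
    Then $\abs{m''}\leq C\re^{-2\mu r}m$, and $m$ has the limit $\frac1{4\pi}\int f_*$.
    If that limit were $0$, then $m(r)=\int_r^\infty(r'-r)m''(r')\D r'$ would imply $\sup_{r\geq R}m\leq\frac12\sup_{r\geq R}m$ for large $R$, which is impossible.
    Hence the contact is resonant.
\end{proof}

\end{document}
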